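# Flocking with Jumps of Infinite Variance: Explosion, Blow-up, and Anomalous Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the flocking model of Balázs, Rácz and Tóth, $n$ particles make iid forward jumps at a rate $w$ that is a non-increasing function of their position relative to the center of mass. For unbounded $w$, long jumps can raise all rates without limit. Banerjee, Budhiraja and Imon gave sufficient conditions, including a third moment, under which this feedback stays under control. We determine when it does and what happens otherwise. For every $w$, a finite mean jump length rules out explosion and gives a unique fluid limit up to a deterministic time $T^*$. This time is infinite for all $w$ exactly when the jumps have finite variance. If $w$ is log-concave near $-\infty$, then $T^*<\infty$ if and only if $\int^\infty dx/w(-\phi(x))<\infty$, where $\phi$ is the mean overshoot function of the jump law. For infinite variance we find the asymptotics of the speed of the $n$-particle flock, which diverges with $n$. For power laws we obtain a random scaling limit in the subcritical phase and the motion after $T^*$ in the supercritical phase. For exponential $w$ we give the stationary distribution explicitly for every $n$.

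## 1 Introduction

Place $n$ particles on the real line and let $m_n$ be their center of mass. A particle at $x$ jumps to the right at rate $w(x-m_n)$, where $w:\mathbb R\to(0,\infty)$ is non-increasing. The jump lengths are independent copies of a positive random variable $Z$ with law $\theta$. Laggards jump more often than leaders, so the particles travel as a flock. Balázs, Rácz and Tóth [3] introduced this model and proved a fluid limit for bounded smooth $w$ and $\mathbb EZ^3<\infty$. Two of their open questions ask how far these hypotheses can be weakened, and whether the stationary law of the centered system can be found for $n\ge3$.

When $w$ is unbounded, a long jump moves the center of mass, which speeds up the other particles and produces further long jumps. Banerjee, Budhiraja and Imon [4] controlled this feedback under the condition
$$\mathbb EZ^3<\infty,\qquad \sup_{a\ge0}w(-a)\,\mathbb E\big[(Z-a)^+\vee((Z-a)^+)^2\big]<\infty. \tag{1.1}$$
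They proved non-explosion and, for locally Lipschitz $w$ and initial laws with light left tails, the fluid limit. They also gave an explosive two-particle example with $\mathbb EZ=\infty$. For $w(x)=e^{-x}$, condition (1.1) requires exponential tails, so a wide gap separates their theorem from their example.

Our first aim is to locate the true thresholds. The guiding picture is as follows. Each particle moves along the points of its own random walk. When the bulk of the flock is at $x$, each particle is near the first point of its walk beyond $x$. The center of mass then leads the bulk by the average $\bar O_n(x)$ of $n$ independent overshoots, and the bulk should move according to
$$\dot x=\mathbb EZ\cdot w(-\bar O_n(x)). \tag{1.2}$$
We prove a version of (1.2) with errors that are uniform in $n$ and in the distance traveled. If $\mathbb EZ^2=\infty$, the mean overshoot diverges, and for unbounded $w$ the flock accelerates. The fluid limit may then reach infinity in finite time, although no finite system explodes.

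Our second aim is to describe the finite flock in this regime. We compute its asymptotic speed, which grows like a power of $n$ for power-law rates and tails, and like a stretched exponential for exponential rates and power-law tails. Finally, for exponential rates we answer the question of [3] on the stationary law.

Mean field jump systems with bounded rates and their traveling waves are studied in [5, 14, 18, 19]. Bounded rates exclude the effects found here. Acceleration caused by heavy tails is known for reaction-dispersal equations [12] and for branching random walks with selection [6], where it relies on reproduction. Blow-up through mean field feedback occurs in neuron models [8] and in the supercooled Stefan problem [9]. We know of no earlier blow-up result for the present model.

Several tools are borrowed. Attaching an exponential variable to each site is Rubin's construction [10], and monotone iteration for McKean–Vlasov equations is used in [9]. The scale $L_n$ below is the intermediate scale for superposed renewal processes of [11]. The time change in Section 9 is an embedding of Athreya–Karlin type [2], related to the extreme value interpretation that [3] credits to Rákos. The one-particle law appearing there is familiar from exponential functionals [7, 13].

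### 1.1 Organization of the Main Results

(i) **Explosion and fluid limit.** Theorem 2.1 characterizes the jump laws for which no rate function causes explosion. Theorem 2.2 gives the fluid limit under first moment assumptions alone.

(ii) **Blow-up.** Theorem 2.4 gives necessary and sufficient conditions for the fluid limit to be global.

(iii) **Long-time behavior.** Theorem 2.7 gives the growth of the fluid limit and the speed of the finite flock. Theorem 2.8 is the phase diagram for power laws, and Theorem 2.9 solves the exponential case.

### 1.2 Notation

Put $W(x)\doteq w(-x)$, $\varsigma\doteq\mathbb EZ$ and $\bar\theta(z)\doteq\mathbb P(Z>z)$. Let $(S_k)_{k\ge0}$ be the random walk with step law $\theta$ and $S_0=0$, and let $U\doteq\sum_{k\ge0}\theta^{*k}$ be its renewal measure. For $x\in\mathbb R$ define
$$O(x)\doteq\min\{S_k:S_k>x\}-x,\qquad \phi(x)\doteq\mathbb EO(x).$$
If $\varsigma<\infty$, then $O^*,O_1^*,O_2^*,\dots$ are iid with density $\bar\theta/\varsigma$ on $(0,\infty)$. As in [4], $\theta$ is *spread-out* if it has a nonzero absolutely continuous part.

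The space $\mathcal P_1$ of laws on $\mathbb R$ with finite mean carries the Wasserstein distance $\mathcal W_1$, and $\langle f,\mu\rangle\doteq\int f\,d\mu$. Vectors are ordered coordinatewise. "With high probability" (w.h.p.) refers to $n\to\infty$. Constants $c,C\in(0,\infty)$ may change from line to line.

## 2 Main Results

Let $\mathbf X=(X_1,\dots,X_n)$ be the particle system and $\mu_n(t)$ its empirical measure. Unless stated otherwise, $w$ is an arbitrary positive non-increasing function.

### 2.1 Explosion and fluid limit

**Theorem 2.1.** Let $n\ge2$ and $u_k\doteq U[k,k+1)$. The following hold for every initial configuration.

(a) If $\sum_ku_k^n=\infty$, and in particular if $\varsigma<\infty$, then almost surely there are finitely many jumps in each bounded time interval.

(b) If $\sum_ku_k^n<\infty$ and $\liminf_{x\to\infty}x^{-1}\log W(x)>0$, then the system explodes almost surely.

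For example, one-sided $\alpha$-stable jumps have $u_k\asymp k^{\alpha-1}$. With $w(x)=e^{-x}$ they cause explosion exactly when $n>1/(1-\alpha)$.

Following [4], a solution of the McKean–Vlasov equation on $[0,T)$ is a continuous path $\mu$ in $\mathcal P_1$, with mean $m(t)$, such that $\int_0^t\langle w(\cdot-m(s)),\mu(s)\rangle ds<\infty$ and
$$\langle f,\mu(t)\rangle=\langle f,\mu(0)\rangle+\int_0^t\big\langle(\mathbb Ef(\cdot+Z)-f)\,w(\cdot-m(s)),\mu(s)\big\rangle\,ds \tag{2.1}$$
for all $t<T$ and all Lipschitz $f$.

**Theorem 2.2.** Let $\varsigma<\infty$ and $\gamma\in\mathcal P_1$. There are $T^*\in(0,\infty]$ and a solution $\mu$ of (2.1) on $[0,T^*)$ with $\mu(0)=\gamma$ and $m(t)\to\infty$ as $t\uparrow T^*$. Every solution starting from $\gamma$ is a restriction of $\mu$. If $\mu_n(0)\to\gamma$ in $\mathcal P_1$ in probability, then
$$\sup_{t\le T}\mathcal W_1(\mu_n(t),\mu(t))\to0\quad\text{in probability, for every }T<T^*.$$
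Consequently $m_n(t)\to\infty$ in probability for every finite $t\ge T^*$.

No regularity of $w$ is needed, and $w$ need not be $\gamma$-integrable.

### 2.2 Blow-up

**Assumption 2.3.** The function $\log W$ is concave on some half-line $[x_0,\infty)$.

Under this assumption $\beta\doteq\lim_{x\to\infty}x^{-1}\log W(x)$ exists in $[0,\infty)$. Examples are $w(x)=1+(x^-)^p$ with $p>0$, $w(x)=\exp((x^-)^p)$ with $0<p\le1$, and $w(x)=e^{-\beta x}$.

**Theorem 2.4.** Let $\varsigma<\infty$.

(a) If $\mathbb EZ^2<\infty$, then $T^*=\infty$ for all $w$ and $\gamma$. If $\mathbb EZ^2=\infty$, there is a $w$ for which $T^*<\infty$ for all $\gamma$.

(b) Under Assumption 2.3, for every $\gamma\in\mathcal P_1$,
$$T^*<\infty\quad\Longleftrightarrow\quad\int_0^\infty\frac{dx}{w(-\phi(x))}<\infty. \tag{2.2}$$

**Remark 2.5.** For non-arithmetic $\theta$ with $\varsigma<\infty=\mathbb EZ^2$, Sgibnev [17] proved that
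$$\phi(x)\sim\frac1\varsigma\int_0^x\!\int_y^\infty\bar\theta(z)\,dz\,dy. \tag{2.3}$$
Thus for $w(x)=e^{-\beta x}$ and $\bar\theta(z)\sim Az^{-2}$, blow-up occurs if $\beta A>\varsigma$ and does not occur if $\beta A<\varsigma$.

### 2.3 Long-time behavior

If $\theta$ is spread-out, $\varsigma<\infty$ and $w$ is unbounded, then $m_n(t)/t$ converges almost surely to a constant $v_n\in(0,\infty)$ that does not depend on the initial configuration (Lemma 7.1).

**Assumption 2.6.** Assumption 2.3 holds, and:

(i) $\varsigma<\infty=\mathbb EZ^2$ and $\int_1^\infty dx/(xW(x))<\infty$;

(ii) $\inf_{x\ge0}e^{Bx}w(x)>0$ for some $B<\infty$.

**Theorem 2.7.** Suppose Assumption 2.6 holds.

(a) Let $\beta=0$ and $T^*=\infty$, and define $\ell(t)$ by $\int_0^{\ell(t)}dx/W(\phi(x))=\varsigma t$. For every $\varepsilon\in(0,1)$ and all large $t$,
$$\ell((1-\varepsilon)t)\le m(t)\le(1+\varepsilon)\,\ell((1+\varepsilon)t).$$

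(b) Let $\theta$ be spread-out and put
$$V_n\doteq\varsigma\Big/\,\mathbb E\Big[\frac1{W\big((O_1^*+\dots+O_n^*)/n\big)}\Big].$$
If $\beta=0$, then $v_n/V_n\to1$. If $\beta>0$, then $v_n/V_n$ is bounded away from $0$ and $\infty$.

For $\alpha\in(1,2)$, let $\Pi$ be a Poisson process on $(0,\infty)^2$ with intensity $dy\,\alpha z^{-\alpha-1}dz$, and put
$$\Xi(x)\doteq\sum_{(y,z)\in\Pi,\ y\le x}(y+z-x)^+.$$
As $x\to\infty$, $\Xi(x)$ converges in law to the stable variable $\Xi_\infty$ with $\mathbb Ee^{-s\Xi_\infty}=\exp\big(-\frac{\Gamma(2-\alpha)}{\alpha-1}s^{\alpha-1}\big)$.

**Theorem 2.8.** Suppose Assumption 2.6 holds, $\theta$ is spread-out, $\bar\theta(z)\sim z^{-\alpha}$ with $1<\alpha<2$, and $W(x)\sim x^p$ with $p>0$. Let $\mu_n(0)\to\gamma$ in $\mathcal P_1$ in probability. Put
$$q\doteq p(2-\alpha),\quad L_n\doteq(n/\varsigma)^{1/(\alpha-1)},\quad s_n\doteq\frac{L_n}{\varsigma(L_n/n)^p},\quad c_*\doteq\frac{\varsigma}{[\varsigma(\alpha-1)(2-\alpha)]^{p}}.$$
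Then $v_n\sim L_n/(s_n\mathbb E\,\Xi_\infty^{-p})$, which is of order $n^{q/(\alpha-1)}$. Moreover:

(a) If $q<1$, then $T^*=\infty$ and $m(t)\sim((1-q)c_*t)^{1/(1-q)}$. The process $m_n(s_n\cdot)/L_n$ converges in law, locally uniformly, to the inverse function of $x\mapsto\int_0^x\Xi(y)^{-p}dy$.

(b) If $q=1$, then $T^*=\infty$ and $\log m(t)\sim c_*t$.

(c) If $q>1$, then $T^*<\infty$, and $m_n(t)/v_n\to(t-T^*)^+$ in probability for every $t\ge0$.

In case (c) the flock follows its fluid limit until $T^*$ and then switches at once to its terminal speed $v_n$.

For the last result let $I\doteq\sum_{k\ge0}e_ke^{-\beta S_k}$ and $H\doteq O^*-\beta^{-1}\log I$. Here the $e_k$ are standard exponentials, independent of each other, and $(e_k)$, $(S_k)$, $O^*$ are independent.

**Theorem 2.9.** Let $w(x)=e^{-\beta x}$ with $\beta>0$, let $\varsigma<\infty$ and $n\ge2$. Let $H_1,\dots,H_n$ be iid with law proportional to $e^{-\beta h/n}\,\mathbb P(H\in dh)$, and let $\bar H$ be their average. Then the law $\pi_n$ of $(H_i-\bar H)_{i\le n}$ is stationary for $(X_i-m_n)_{i\le n}$. If $\theta$ is spread-out,
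$$v_n=\beta^{-1}\big(\mathbb Ee^{-\beta H/n}\big)^{-n}.$$
In particular:

(a) If $\theta$ is exponential with rate $a\beta$, then $\pi_n$ has density proportional to $\big(\sum_ie^{-\beta y_i}\big)^{-(na+1)}$ on $\{\sum_iy_i=0\}$, and $v_n=\beta^{-1}\big(\Gamma(a)/\Gamma(a+1/n)\big)^n$.

(b) If $\theta$ is spread-out and $\bar\theta(z)\sim z^{-\alpha}$ with $1<\alpha<2$, then $\log v_n\sim\frac{\Gamma(2-\alpha)\beta^{\alpha-1}}{\varsigma(\alpha-1)}\,n^{2-\alpha}$.

The proofs of Theorems 2.4, 2.7 and 2.8 have three steps.

(i) *Monotonicity.* Once the jump lengths are fixed, the dynamics preserve order (Lemma 3.1).

(ii) *Space as time.* We bound the flock below by particles that chase a moving front, and above by particles that are pushed by it. Both are indexed by the position of the front.

(iii) *Matching the bounds.* Both auxiliary systems lead the front by about $\bar O_n$. The main work is to show that the errors have little effect on $W$, even when the travel time is dominated by rare small values of $\bar O_n$ (Propositions 6.3 and 6.4).

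## 3 Proof of Theorem 2.1

Take independent variables $Z_{i,k}$ with law $\theta$ and standard exponentials $e_{i,k}$. The points $X_i(0)+Z_{i,1}+\dots+Z_{i,k}$, $k\ge0$, are the *sites* of particle $i$ and form its *track*. The $k$-th site has *threshold* $e_{i,k}$. A particle moves to the next site when the integral of its jump rate since its arrival reaches the threshold. With rates $W(m_n-X_i)$, this constructs the flock up to its explosion time.

We will run systems with other rates on the same tracks and thresholds. In some of them a particle may be forced to leave a site early, which we count as an infinite rate. A time change multiplies all rates by a common factor and leaves the rule intact.

**Lemma 3.1.** Let $\mathbf X,\mathbf X'$ be two such systems, with finitely many jumps on $[0,T]$. Assume that $\mathbf X(0)\le\mathbf X'(0)$ and that $\mathbf X$ starts with unused thresholds. Assume also that whenever $\mathbf X\le\mathbf X'$ and $X_i=X_i'$, the rate of $X_i$ is at most that of $X_i'$. Then $\mathbf X\le\mathbf X'$ on $[0,T]$.

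*Proof.* At the first violation, some $X_i$ leaves a site at which $X'_i$ remains. Throughout the stay of $X_i$, the particle $X_i'$ was at that site with at least the same rate. So it must leave as well. ∎

*Proof of (a).* If $\varsigma<\infty$, then $\sum_{k<N}u_k\sim N/\varsigma$, so $\sum u_k^n=\infty$. Now assume only this divergence.

Let $p_k$ be the probability that $(S_j)$ visits $[k,k+1)$, so that $p_k\le u_k\le u_0p_k$. Let $A_k$ be the event that every track $i$ has a site in $X_i(0)+[k,k+1)$. Then $\mathbb P(A_k)=p_k^n$, and for $k<l$ the strong Markov property gives
$$\mathbb P(A_k\cap A_l)\le p_k^n(u_{l-k-1}+u_{l-k})^n.$$
Hence $\sum_{k,l\le N}\mathbb P(A_k\cap A_l)\le C\big(\sum_{k\le N}\mathbb P(A_k)\big)^2$. By the Kochen–Stone lemma [16], this bound and $\sum\mathbb P(A_k)=\infty$ imply that infinitely many $A_k$ occur with positive probability. By the Hewitt–Savage law the probability is one.

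So there are $h<\infty$ and disjoint intervals $J_1<J_2<\cdots$ of length $h$, each containing a site of every track. Mark one such site per track in each interval. Let $\sigma_j$ be the first time at which some particle leaves its marked site in $J_j$.

Before $\sigma_j$ no particle is to the right of $J_j$. Thus only finitely many jumps occur before $\sigma_j$, and the rate at a marked site in $J_j$ is at most $W(h)$. The particle that leaves at $\sigma_j$ arrived no earlier than $\sigma_{j-1}$. Therefore $W(h)(\sigma_j-\sigma_{j-1})$ is at least the smallest of the $n$ marked thresholds in $J_j$. Given the tracks, these minima are iid and positive, so $\sigma_j\to\infty$.

*Proof of (b).* Choose $b>0$ with $W(x)\ge ce^{bx}$ for $x\ge0$. Let $d_j(s)$ be the distance from $s$ to the first site of track $j$ in $[s,\infty)$. While particle $i$ is lowest and sits at $s$, its rate is at least $W(n^{-1}\sum_{j\ne i}d_j(s))$. The time spent in this situation is at most the threshold of $s$ divided by that rate.

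Write $u^{(j)}_k\doteq U([k,k+1)-X_j(0))$. Summing over all sites, the expected lifetime of the system is at most
$$C\sum_{i}\sum_{k\in\mathbb Z}u_k^{(i)}\prod_{j\ne i}\sum_{l\ge0}e^{-bl/n}u^{(j)}_{k+l}.$$
Each of the $n$ factors belongs to $\ell^n(\mathbb Z)$ as a function of $k$. The sum is finite by Hölder's inequality. ∎

## 4 Estimates on Overshoots

From now on $\varsigma<\infty$. We often use the standard bound $U[y,y+r]\le C(1+r)$. See [1] for this and the other facts of renewal and queueing theory used below.

**Lemma 4.1.** There is $h<\infty$ such that, for $x,z\ge0$,
$$c\int_{z+h}^{z+x}\bar\theta\ \le\ \mathbb P(O(x)>z)\ \le\ C\int_{z-1}^\infty\bar\theta. \tag{4.1}$$
In particular $\{O(x)\}_{x\ge0}$ is tight. If $\mathbb EZ^2<\infty$, then $\phi$ is bounded on $[0,\infty)$. If $\mathbb EZ^2=\infty$, then
$$\lim_{K\to\infty}\liminf_{x\to\infty}\mathbb E[O(x)\wedge K]=\infty. \tag{4.2}$$
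In both cases $\phi(x)=o(x)$ as $x\to\infty$, and $|\phi(x+y)-\phi(x)|\le C(1+|y|)$ for all real $x,y$.

*Proof.* We have $\mathbb P(O(x)>z)=\int_{[0,x]}\bar\theta(x+z-y)\,U(dy)$. Cutting $[0,x]$ into unit intervals gives the upper bound, and hence tightness. By tightness there is $h$ with $U(y,y+h]\ge1/2$ for all $y\ge0$. Cutting into intervals of length $h$ gives the lower bound.

Integrating (4.1) in $z$ proves the two statements involving $\mathbb EZ^2$. The last two follow from Wald's identity $\phi(x)=\varsigma U(-\infty,x]-x$, the elementary renewal theorem, and the bound on $U$. ∎

## 5 Proof of Theorem 2.2

### 5.1 Driven particles

For a non-decreasing path $g$, let $X^g$ be a single particle with initial law $\gamma$ and jump rate $w(X^g-g(t))$. Put $\mathcal Fg(t)\doteq\mathbb EX^g(t)$ and $m_0\doteq\langle x,\gamma\rangle$. By Lemma 3.1, $\mathcal F$ preserves order.

Up to time $t$, the rate at sites beyond $g(t)$ is at most $w(0)$. So for a particle started at $x$,
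$$x\le\mathbb E_xX^g(t)\le g(t)+\phi(g(t)-x)+\varsigma w(0)t\le C_{g,t}(1+|x|). \tag{5.1}$$
Thus $\mathcal Fg(t)=m_0+\varsigma\int_0^t\mathbb Ew(X^g(s)-g(s))ds$ is finite, continuous and strictly increasing.

Solutions of (2.1) correspond to fixed points of $\mathcal F$. Indeed, if $m=\mathcal Fm$, the laws of $X^m(t)$ solve (2.1) by Dynkin's formula. Conversely, let $\mu$ solve (2.1) and write $w_s=w(\cdot-m(s))$. Reading (2.1) as an identity between finite measures and varying constants gives
$$\mu(t)=e^{-\int_0^tw_rdr}\gamma+\int_0^te^{-\int_s^tw_rdr}\big[(w_s\mu(s))*\theta\big]\,ds.$$
By iteration, $\mu(t)$ dominates the law of $X^m(t)$ restricted to at most $k$ jumps, for every $k$. Both measures have mass one, so $\mu(t)$ is the law of $X^m(t)$.

We need one continuity property. Suppose $g_k\to g$ pointwise and $g$ is strictly increasing. Since $w$ has countably many discontinuities, the rate at each site converges boundedly for almost every time. The departure times therefore converge, and
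$$X^{g_k}(t)\to X^g(t)\quad\text{a.s. for each }t. \tag{5.2}$$
The convergence is dominated, by comparison with a constant path. Shifting the starting point is equivalent to shifting $g$. Hence $x\mapsto\mathbb E_xf(X^g(t))$ is continuous for Lipschitz $f$.

### 5.2 Existence

Put $g_0\equiv m_0$ and $g_{k+1}=\mathcal Fg_k$. These paths increase to a limit $m$. Let $T^*\doteq\sup\{t:m(t)<\infty\}$. The constant path $g\equiv m_0+1$ satisfies $\mathcal Fg\le g$ for a short time and dominates all iterates there, so $T^*>0$.

For $s<t<T^*$, let $\bar g\equiv m(t)$. Then
$$g_{k+1}(t)-g_{k+1}(s)\ge\varsigma\int_s^t\mathbb Ew(X^{\bar g}(r)-m_0)\,dr>0$$
uniformly in $k$. So $m$ is strictly increasing, and (5.2) gives $m=\mathcal Fm$ on $[0,T^*)$.

Suppose $T^*<\infty$ and $m(T^*-)<\infty$. Extend $m|_{[0,T^*)}$ by the constant $m(T^*-)+1$. The resulting path $g$ satisfies $\mathcal Fg\le g$ slightly beyond $T^*$, which contradicts the definition of $T^*$. If $T^*=\infty$, then $m(t)\ge g_1(t)\to\infty$ because $w>0$. In both cases $m(t)\to\infty$ as $t\uparrow T^*$.

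### 5.3 Convergence and uniqueness

Let $m=\mathcal Fm$ on an interval containing $[0,T+\varepsilon]$. Set $m(t)\doteq m_0+t$ for $t<0$, and $g_\pm(t)\doteq m(t\pm\varepsilon)$.

Of two particles driven by $m$ from the same site, the one released earlier stays ahead, by Lemma 3.1. At any given time it is strictly ahead with positive probability, since the first threshold may lie between the two integrated rates. Now $X^{g_\pm}(t)$ is the particle released at time $\pm\varepsilon$ and observed at time $t\pm\varepsilon$. Therefore
$$\mathcal Fg_+<g_+\quad\text{and}\quad\mathcal Fg_->g_-\quad\text{on }[0,T]. \tag{5.3}$$
For $t<\varepsilon$ the second inequality holds simply because $g_-(t)<m_0$.

By conditioning, we may take the initial configurations deterministic. Run independent particles $X_i^{g_\pm}$ on the tracks of the flock. For each $t$, their empirical measure converges in $\mathcal P_1$, in probability, to the law of $X^{g_\pm}(t)$. To see this, test against a Lipschitz function. The expectations converge by (5.1) and the continuity above. By (5.1), particles starting outside $[-K,K]$ contribute little in $L^1$ when $K$ is large. The others have displacements dominated by one integrable compound Poisson law, so the weak law of large numbers applies.

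The empirical means are monotone in $t$, so they converge uniformly on $[0,T]$. By (5.3), w.h.p. they stay below $g_+$ and above $g_-$, respectively. On this event Lemma 3.1 gives $X_i^{g_-}\le X_i\le X_i^{g_+}$ for all $i$. Since also $X^{g_-}\le X^m\le X^{g_+}$,
$$\mathcal W_1(\mu_n(t),\mu(t))\le2\big(m(t+\varepsilon)-m(t-\varepsilon)\big)+o_{\mathbb P}(1).$$
Letting $\varepsilon\to0$ gives convergence for each $t$. It is uniform on $[0,T]$ because $\mathcal W_1(\mu_n(s),\mu_n(t))=m_n(t)-m_n(s)$ for $s<t$.

The argument applies to every solution, so any two solutions agree wherever both are defined. ∎

## 6 Travel Times

Fix $\delta\in(0,1/8]$ and a deterministic initial configuration with $n^{-1}\sum_i|x_i|\le A$. Constants in this section may depend on $\delta,A,w,\theta$, but not on $n$ or the configuration.

Let $R_i(x)$ be the first site of track $i$ strictly beyond $x$. Put $O_i(x)\doteq R_i(x)-x$, and let $\bar O_n(x)$ be the average of the $O_i(x)$. Define
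$$\tau_n(b)\doteq\inf\{t:m_n(t)\ge b\},\qquad T_n(a,b)\doteq\frac1\varsigma\int_a^b\frac{dx}{W(\bar O_n(x))}.$$
The second quantity is the travel time predicted by (1.2).

### 6.1 Three auxiliary systems

These systems use as their time variable the position $x\ge0$ of a *front*. Put $\lambda_-\doteq(1+\delta)/\varsigma$ and $\lambda_+\doteq(1-\delta)/\varsigma$. Write $m^-,m^\circ,m^+$ for the respective centers of mass.

- The *chaser* $X_i^-$ jumps at rate $\lambda_-$ when $X_i^-\le x$, and otherwise rests.
- The *runner* $X_i^\circ$ jumps at rate $\lambda_+$, and is forced to jump whenever $X_i^\circ\le x$.
- The *pushed particle* $X_i^+$ jumps at rate $\lambda_+W(m^+-X_i^+)/W(m^+-x)$, and is forced to jump whenever $X_i^+\le x$.

The chasers are independent of each other, and so are the runners. The unforced rate of $X_i^+$ is at most $\lambda_+$, so
$$X_i^-(x)\le R_i(x)\le X_i^+(x)\le X_i^\circ(x).$$
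Consequently the clocks
$$t^\pm(a,b)\doteq\lambda_\pm\int_a^b\frac{dx}{W(m^\pm(x)-x)}$$
satisfy
$$t^+(a,b)\le T_n(a,b)\le t^-(a,b),\qquad T_n(a,b)\le C(b-a). \tag{6.1}$$

**Lemma 6.1.** For $0\le a\le b$ and every real $r$,
$$m_n(t^+(0,b))\le m^\circ(b),\qquad \tau_n(m^-(b))\le t^-(0,b), \tag{6.2}$$
$$\tau_n(m^-(b))\le\tau_n(r)+\frac{\lambda_-a}{W(r-a)}+t^-(a,b). \tag{6.3}$$

*Proof.* The process $x\mapsto\mathbf X(t^+(0,x))$ has rates $\lambda_+W(m_n-X_i)/W(m^+-x)$. By Lemma 3.1 it stays below $\mathbf X^+$, which gives the first bound.

Next move the front in real time by $\dot x=W(m_n(t)-x)/\lambda_-$, $x(0)=0$. This equation is separable between jumps of $m_n$. In real time a chaser has rate
$$W(m_n-x)\mathbf 1\{X_i^-\le x\}\le W(m_n-X_i^-).$$
So $\mathbf X(t)\ge\mathbf X^-(x(t))$, and hence $\dot x\ge W(m^-(x)-x)/\lambda_-$. The front therefore crosses $[a,b]$ in time at most $t^-(a,b)$, and $m_n\ge m^-(b)$ when it reaches $b$. Taking $a=0$ gives the second bound.

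For (6.3), note that after time $\tau_n(r)$ the front has speed at least $W(r-a)/\lambda_-$ until it reaches $a$. ∎

**Lemma 6.2.** (a) Let $\Lambda_i(x)\doteq(x-X_i^-(x))^+$. For some $\eta>0$ and all $x\ge0$,
$$\mathbb Ee^{\eta\Lambda_i(x)}\le Ce^{\eta|x_i|},\qquad\mathbb E\big[R_i(x)-X_i^-(x)\mid\mathbf X^-(x)\big]\le C(1+\Lambda_i(x)).$$

(b) $\mathbb EX_i^\circ(x)-x\le C(1+|x_i|)+o(x)$. The last term does not depend on $x_i$, and it can be dropped if $\mathbb EZ^2<\infty$.

(c) As $K_1\to\infty$, uniformly in $x$ and in bounded $x_i$,
$$\mathbb P\big(X_i^\circ(x-r)>x-\tfrac34r\text{ for some }r\in[K_1,x]\big)\to0.$$

The constants in this lemma do not depend on $A$.

*Proof.* (a) Since $\lambda_-\varsigma>1$, we can choose $\eta$ with $\lambda_-(1-\mathbb Ee^{-\eta Z})>\eta$. The generator of $X_i^-(x)-x$ then maps $e^{-\eta y}$ to a function bounded by $C-ce^{-\eta y}$. This proves the first bound. The unused jump lengths are independent of $\mathbf X^-(x)$, so the second follows from Wald's identity.

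(b) The lead $X_i^\circ(x)-x$ is the workload of an M/G/1 queue with load $1-\delta$, restarted with a new job whenever it empties. A busy period started by work $z$ has mean $z/\delta$. The first period thus has mean $\mathbb EO_i(0)/\delta\le C(1+|x_i|)$. The later ones are iid copies of a variable $P$ with finite mean, and $\mathbb EP^2<\infty$ if $\mathbb EZ^2<\infty$. The lead is at most the remaining length of the current period. Now apply Lemma 4.1 to the law of $P$.

(c) On this event, the period in progress at $x-r$ starts at some $x-r'$ with $r'\ge r\ge K_1$, and has length greater than $r'/4$. For the first period the probability tends to zero by Markov's inequality. The expected number of such later periods is at most $C\sum_{k\ge K_1-1}\mathbb P(P>k/4)$, which tends to zero. ∎

### 6.2 Matching the two clocks

In this subsection Assumptions 2.3 and 2.6(i) are in force. After increasing $x_0$, we may assume that $x_0>0$ and that $\log W$ is Lipschitz and strictly increasing on $[x_0,\infty)$.

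We first record two facts. For every $c>0$ and all large $n$,
$$\inf_{x\ge0}\mathbb E\big[1/W(\bar O_n(x))\big]\ge e^{-cn}. \tag{6.4}$$
Indeed, $W(y)\le Ce^{Cy}$ for $y\ge0$, and $O_i(x)$ is at most $|x_i|$ plus a member of a tight family. By independence the expectation is at least a positive constant times $(1-o(1))^n$. So events of exponentially small probability are negligible relative to this expectation.

Second, at least half of the $x_i$ lie in $[-2A,2A]$. By (4.2), for every $M$ there are $K'$ and $a_0$ such that
$$n^{-1}\sum_i\mathbb E[O_i(x)\wedge K']\ge M\qquad\text{for }x\ge a_0. \tag{6.5}$$

**Proposition 6.3.** Suppose also that Assumption 2.6(ii) holds. There are $\Theta,a_0,n_0$ such that, for $n\ge n_0$ and $a_0\le a\le b$,
$$\mathbb Et^-(a,b)\le\Theta\,\mathbb ET_n(a,b),\qquad\mathbb Et^-(0,a)\le Ca.$$
If $\beta=0$, one can take $\Theta=1+3\delta$.

*Proof.* Fix $x$. Put $D\doteq m^-(x)-x$, and let $\bar\Lambda$ be the average of the $\Lambda_i(x)$. By Lemma 6.2(a), $\mathbb Ee^{\eta n\bar\Lambda}\le e^{Cn}$. Hence $\mathbb P(\bar\Lambda>K_0)\le e^{-n}$ for some $K_0$.

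Since $D\ge-\bar\Lambda$, we have $1/W(D)\le Ce^{B\bar\Lambda}$. By Jensen's inequality, $1/W(D)$ is therefore bounded in $L^2$ for large $n$. This proves the second assertion.

Let $K\ge x_0$ and $E\doteq\{\bar\Lambda\le K_0,\ D\ge K\}$. We have
$$D\ge n^{-1}\sum_i\big((X_i^-(x)-x)^+\wedge K'\big)-\bar\Lambda.$$
By Lemma 6.2(a), the mean of the first term is within $C$ of the left side of (6.5), with $C$ independent of $K'$. Take $M$ large in (6.5). Hoeffding's inequality then gives $\mathbb P(E^c)\le Ce^{-cn}$ for $x\ge a_0$. By Cauchy–Schwarz and (6.4), uniformly in such $x$,
$$\mathbb E[\mathbf 1_{E^c}/W(D)]=o\big(\mathbb E[1/W(\bar O_n(x))]\big).$$

On $E$ we have $\bar O_n(x)\ge D\ge K$ and $\mathbb E[\bar O_n(x)\mid\mathbf X^-(x)]\le D+C_1$, with $C_1$ independent of $K$. The function $1/W$ is convex and decreasing on $[x_0,\infty)$. So on $E$,
$$\mathbb E\Big[\frac1{W(\bar O_n(x))}\,\Big|\,\mathbf X^-(x)\Big]\ge\frac1{W(D+C_1)}\ge\frac{W(K)}{W(K+C_1)}\cdot\frac1{W(D)}.$$
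The ratio $W(K+C_1)/W(K)$ tends to $e^{\beta C_1}$ as $K\to\infty$. Take $K$ large, take expectations, and integrate over $x$. ∎

**Proposition 6.4.** There are $\Theta,a_0,n_0$ such that, for $n\ge n_0$ and $a_0\le a\le b$,
$$\Theta\,\mathbb Et^+(a,b)\ge\mathbb ET_n(a,b)-4\delta\,\mathbb ET_n(0,b).$$
If $\beta=0$, one can take $\Theta=1+3\delta$.

*Proof. Step 1: parameters.* Choose $\varepsilon>0$ with $2\varepsilon(1+1/\delta)\le\delta$. Call $i$ *bad at $x$* if the event in Lemma 6.2(c) occurs. At most $\varepsilon n/4$ indices have $|x_i|>4A/\varepsilon$. So we can choose $K_1$ such that the expected fraction of bad indices is at most $\varepsilon/2$ for all $x$.

Put $\kappa\doteq\delta+\beta K_1/\delta$. For $o\ge x_0$, define $d=d(o)$ by $W(o+d)=e^\kappa W(o)$. By concavity, $W(o+d-s)\le e^{-\kappa s/d}W(o+d)$ for $d\le s\le o+d-x_0$. Writing $Q(y)\doteq\int_{x_0}^yW$, we get
$$Q(o+d)\le(1+1/\kappa)\,d\,W(o+d). \tag{6.6}$$

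As $o\to\infty$, $d(o)\to\kappa/\beta\in(K_1/\delta,\infty]$. Also $Q(y)\ge\frac y2W(\frac y2)$ for $y\ge 2x_0$. So $y/Q(y)\to0$, and $1/Q$ is integrable at infinity by Assumption 2.6(i). We can therefore fix $K>x_0$ such that
$$d(o)\ge K_1/\delta\ \text{ for }o\ge K,\qquad(1+1/\kappa)e^\kappa W(x_0)\int_0^\infty\frac{dg}{Q(g\vee K)}\le\delta. \tag{6.7}$$

Let $E_x$ be the event that $\bar O_n(x)\ge K$ and at most $\varepsilon n$ indices are bad at $x$. By (6.5) and Hoeffding's inequality, $\mathbb P(E_x^c)\le Ce^{-cn}$ for $x\ge a_0$. By (6.4), for large $n$,
$$\mathbb E\big[\mathbf 1_{E_x^c}/W(\bar O_n(x))\big]\le\delta\,\mathbb E\big[1/W(\bar O_n(x))\big]. \tag{6.8}$$

*Step 2: jumps made from sites beyond $x$.* Let $\mathcal G_x$ be generated by the tracks up to and including the sites $R_i(x)$, and by the thresholds of the sites in $(-\infty,x]$. The paths $X_i^\circ\wedge R_i(x)$ are $\mathcal G_x$-measurable, so $E_x\in\mathcal G_x$. On $E_x$ write $o=\bar O_n(x)$ and $d=d(o)$. For $0\le y\le x$ put
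$$\Delta_x(y)\doteq\frac1n\sum_i(X_i^+(y)-R_i(x))^+,\qquad G_x(y)\doteq\frac1n\sum_i(X_i^+(y)-x)^+,$$
and let $\nu_x(y)$ be the fraction of indices with $X_i^+(y)>x$. Then
$$\Delta_x(0)=0,\qquad m^+(x)-x=o+\Delta_x(x),\qquad G_x(y)\le o+\Delta_x(y).$$

The process $\Delta_x$ increases only through jumps from sites beyond $x$. These jumps are not forced when $y\le x$, and their lengths and thresholds are independent of $\mathcal G_x$. Given $\mathcal G_x$, the compensator of $\Delta_x$ thus has density at most $\nu_x(y)W(m^+(y)-x)/W(m^+(y)-y)$. Stopping when $\Delta_x$ first exceeds $d$ gives
$$\mathbb P(\Delta_x(x)>d\mid\mathcal G_x)\le\frac1d\,\mathbb E\Big[\int_0^x\mathbf 1\{\Delta_x(y)\le d\}\,\nu_x(y)\frac{W(m^+(y)-x)}{W(m^+(y)-y)}\,dy\,\Big|\,\mathcal G_x\Big]. \tag{6.9}$$

*Step 3: estimating (6.9) on $E_x$.* Write $r=x-y$ and $z=m^+(y)-x$. The ratio in (6.9) is $W(z)/W(z+r)\le1$. We split the integral into three ranges.

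The range $r<K_1$ contributes at most $K_1/d\le\delta$.

Next consider the range $r\ge K_1$, $z\ge x_0$. Every index that is not bad has $X_i^+(y)\le x-\frac34r$. So $\nu_x(y)\le\varepsilon$, and where the indicator is nonzero,
$$z\le G_x(y)-\tfrac34(1-\varepsilon)r\le o+d-r/2.$$
By concavity, $W(z)/W(z+r)$ is non-decreasing in $z\ge x_0$. It is therefore at most $W(o+d-r/2)/W(o+d)$. By (6.6), this range contributes at most
$$\frac{2\varepsilon\,Q(o+d)}{d\,W(o+d)}\le2\varepsilon(1+1/\kappa)\le\delta.$$

The remaining range has $z<x_0$. We estimate its contribution after multiplying by $\mathbf 1_{E_x}/W(o)$ and integrating over $x\in[a,b]$. Where the indicator is nonzero, $o+d\ge G_x(y)\vee K$. By (6.6) and Fubini's theorem, the expected result is at most
$$(1+1/\kappa)e^\kappa W(x_0)\ \mathbb E\int_0^b\frac{dy}{W(m^+(y)-y)}\int_y^\infty\frac{\nu_x(y)\,dx}{Q(G_x(y)\vee K)}.$$
Since $\nu_x(y)=-\partial_xG_x(y)$, the inner integral is at most $\int_0^\infty dg/Q(g\vee K)$. By (6.7) and $m^+(y)-y\ge\bar O_n(y)$, the whole expression is at most $\delta\varsigma\,\mathbb ET_n(0,b)$.

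*Step 4: conclusion.* Combining the three bounds with (6.8),
$$\frac1\varsigma\,\mathbb E\int_a^b\frac{\mathbf 1_{E_x}\mathbf 1\{\Delta_x(x)\le d\}}{W(\bar O_n(x))}\,dx\ge\mathbb ET_n(a,b)-4\delta\,\mathbb ET_n(0,b).$$
On the event in the numerator, $W(m^+(x)-x)\le e^\kappa W(\bar O_n(x))$. This proves the claim with $\Theta=e^\kappa/(1-\delta)$. If $\beta=0$, then $\kappa=\delta$ and $\Theta\le1+3\delta$. ∎

When $\beta=0$ and Assumption 2.6 holds, (6.1) and the two propositions give, for $n\ge n_0$ and $a_0\le a\le b$,
$$\mathbb E\,|t^\pm(a,b)-T_n(a,b)|\le7\delta\,\mathbb ET_n(0,b). \tag{6.10}$$
For any $w$, Lemma 6.2 and Markov's inequality show that, uniformly in $n$,
$$\mathbb P\big(m^-(b)\ge(1-\delta)b,\ \ m^\circ(b)<(1+\delta)b\big)\to1\qquad\text{as }b\to\infty. \tag{6.11}$$

## 7 Proof of Theorems 2.4 and 2.7

### 7.1 Proof of Theorem 2.4

Take the initial positions iid with law $\gamma$. Let $\tau(b)\doteq\inf\{t:m(t)\ge b\}$. By Theorem 2.2, $\tau_n(b)\to\tau(b)$ in probability, and $\tau(b)\uparrow T^*$ as $b\to\infty$.

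The functions $m^-(x)$, $x+\bar O_n(x)$ and $m^\circ(x)$ are non-decreasing averages of iid terms. Apply the law of large numbers at integer points, together with Lemmas 4.1 and 6.2. For each fixed $b$, w.h.p.,
$$\phi(x)-C\le m^-(x)-x\le\bar O_n(x)\le\phi(x)+C,\qquad m^\circ(x)-x\le\rho(x)\qquad(0\le x\le b).$$
Here $C$ does not depend on $b$. The function $\rho(x)=o(x)$ is deterministic, and it is bounded if $\mathbb EZ^2<\infty$. Since $t^+(0,b)\le Cb$, (6.2) gives
$$\tau(b+\phi(b)-C)\le\lambda_-\int_0^b\frac{dx}{W(\phi(x)-C)}, \tag{7.1}$$
$$\tau(b+\rho(b)+1)\ge\limsup_n\mathbb Et^+(0,b)\ge\lambda_+\int_0^b\frac{dx}{W(\rho(x))}. \tag{7.2}$$
These bounds hold for every $w$.

(a) If $\mathbb EZ^2<\infty$, then (7.2) gives $T^*=\infty$. Otherwise $\phi(x)\to\infty$ by (4.2). We can then choose $W$ growing so fast that $\int_0^\infty dx/W(\phi(x)/2)<\infty$, and (7.1) gives $T^*<\infty$.

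(b) If $\mathbb EZ^2<\infty$, both sides of (2.2) are false. So let $\mathbb EZ^2=\infty$. By Assumption 2.3, $W(\phi(x)\pm C)\asymp W(\phi(x))$. If the integral in (2.2) converges, then (7.1) gives $T^*<\infty$.

Suppose that it diverges. If $\int^\infty dx/W(x)=\infty$, then (7.2) gives $T^*=\infty$. Otherwise Assumption 2.6(i) holds. Apply Proposition 6.4 conditionally on the initial positions, with $A=\langle|x|,\gamma\rangle+1$. Together with (7.2) it gives
$$\tau(b+\rho(b)+1)\ge\frac{1-4\delta}{\Theta\varsigma}\int_0^b\frac{dx}{W(\phi(x)+C)}-C. \tag{7.3}$$
The right side tends to infinity, so $T^*=\infty$. ∎

### 7.2 Proof of Theorem 2.7

(a) Since $\beta=0$ and $\phi\to\infty$, we have $W(\phi(x)\pm C)\sim W(\phi(x))$. By Theorem 2.4, $\ell^{-1}(b)\to\infty$. For large $b$, (7.1) and (7.3) therefore give
$$\tau(b)\le(1+2\delta)\,\ell^{-1}(b),\qquad\tau((1+\delta)b)\ge(1-8\delta)\,\ell^{-1}(b).$$
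Take $\delta$ small and invert.

For (b) we first show that the speed exists.

**Lemma 7.1.** Let $\theta$ be spread-out, $\varsigma<\infty$, and $w$ unbounded. Then $m_n(t)/t$ converges a.s. to a constant $v_n\in(0,\infty)$ that does not depend on the initial configuration.

*Proof.* A spread-out renewal process with finite mean can be coupled so that it eventually coincides with its stationary version, which is mixing [1, Chapter VII]. Couple every track in this way, with shared thresholds on the common sites.

On the stationary tracks, start a flock from $(R_i(a))_i$, and let $D(a,b)$ be the time until all particles exceed $b$. By Lemma 3.1, $D$ is subadditive. The lowest particle always has rate at least $w(0)$. So $w(0)D(0,1)$ is at most the sum of the thresholds in $(0,1]$, which is integrable. By Kingman's subadditive ergodic theorem [15], $D(a,b)/b$ converges a.s. to a constant $1/v_n<\infty$ for every integer $a$.

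This constant is positive. Indeed, by ergodicity the intervals $J_j$ of Section 3 can be chosen with positive density, and $\sigma_j$ grows at least linearly in $j$.

Let $D(b)$ be the corresponding time for the original flock. If the integer $a$ exceeds all initial positions and coupling points, Lemma 3.1 gives $D(a,b)\le D(b)\le D(a)+D(a,b)$. So $D(b)/b\to1/v_n$.

Finally, $\tau_n(b)\le D(b)$. After time $\tau_n(b)$, particles at or below $(1-\varepsilon)b$ have rate at least $W(\varepsilon b)$, and the thresholds below $b$ sum to $O(b)$. Hence $D((1-\varepsilon)b)\le\tau_n(b)+o(b)$ for every $\varepsilon>0$. So $\tau_n(b)/b\to1/v_n$. ∎

(b) Start all particles at $0$, fix $n\ge n_0$, and let $b\to\infty$. By the renewal theorem $O(x)\Rightarrow O^*$, so $\mathbb ET_n(0,b)/b\to1/V_n$. By (6.2) and (6.11), with probability tending to one,
$$\tau_n((1-\delta)b)\le t^-(0,b),\qquad t^+(0,b)\le\tau_n((1+\delta)b).$$
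Use Fatou's lemma for $t^-(0,b)/b$ and boundedness for $t^+(0,b)/b$. Propositions 6.3 and 6.4 then give
$$\frac{1-\delta}{v_n}\le\frac\Theta{V_n},\qquad\frac{1+\delta}{v_n}\ge\frac{1-4\delta}{\Theta V_n}.$$
This proves the assertion for $\beta>0$. For $\beta=0$, let $n\to\infty$ and then $\delta\to0$. ∎

## 8 Proof of Theorem 2.8

By (2.3), $\varsigma W(\phi(x))\sim c_*x^q$. The statements about $T^*$ and $m(t)$ thus follow from Theorems 2.4 and 2.7(a).

For the rest we condition on the initial configuration, which w.h.p. satisfies $n^{-1}\sum|x_i|\le A$ for a fixed $A$. Note that $L_n/n\asymp L_n^{2-\alpha}$ and $\max|x_i|\le An=o(L_n)$. Put
$$\Xi_n(x)\doteq\frac n{L_n}\bar O_n(L_nx),\qquad f_n(x)\doteq\frac{(L_n/n)^p}{W(\bar O_n(L_nx))},$$
so that $T_n(L_nx,L_ny)=s_n\int_x^yf_n$.

**Lemma 8.1.** (a) $\mathbb E[W(\bar O_n(x))^{-2}]\le C(1+(x\wedge L_n))^{-2q}$ for all $x\ge0$. In particular $\|f_n(x)\|_2\le C(x\wedge1)^{-q}$.

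(b) The finite-dimensional laws of $\Xi_n$ on $(0,\infty)$ converge to those of $\Xi$.

(c) If $y_n\to\infty$ and $y_n'-y_n\to\infty$, then $(\Xi_n(y_n),\Xi_n(y_n'))$ converges in law to two independent copies of $\Xi_\infty$.

*Proof.* (a) Put $M=x\wedge L_n$, which we may assume large. For $1\le u\le M^{2-\alpha}$, put $s=u/M^{2-\alpha}$ and $z=M/(4u)$. Then $z$ is large, $z\le x/4$, and $sz/n$ is bounded. If $|x_i|\le2A$, (4.1) gives $\mathbb P(O_i(x)>z)\ge cz^{1-\alpha}$. Hence
$$\mathbb Ee^{-s\bar O_n(x)}\le\exp(-csz^{2-\alpha})\le\exp(-cu^{\alpha-1}).$$
So $\mathbb P(\bar O_n(x)<M^{2-\alpha}/u)\le\exp(1-cu^{\alpha-1})$. The claim follows because $W(y)\ge c(1+y)^p$ for $y\ge0$.

(b) Jumps of length at most $\varepsilon L_n$ contribute to $\Xi_n(x)$ an amount with mean at most
$$CnL_n^{-1}\,\mathbb E[Z(1+Z);Z\le\varepsilon L_n]\le C\varepsilon^{2-\alpha}+o(1).$$
Record each longer jump as the point (departure site, length)$/L_n$. Consider a bounded window of departure sites. By the renewal theorem, the total mean measure of these points converges to $dy\,\alpha z^{-\alpha-1}dz$ on $\{z>\varepsilon\}$.

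A given track contributes a point with probability $O(1/n)$, and two points with probability $O(1/n^2)$. The superposition of the $n$ independent tracks therefore converges to the Poisson process with that intensity [15]. Now let $\varepsilon\to0$.

(c) Apply the same argument jointly in the windows $[y_n-K,y_n]$ and $[y_n'-K,y_n']$, using Blackwell's theorem for the mean measure. The expected number of jumps that pass over an entire window is at most $CK^{1-\alpha}$. Let $K\to\infty$. ∎

By (a) and (c), $\mathbb Ef_n(y_n)\to\mathbb E\,\Xi_\infty^{-p}$ for every sequence $y_n\to\infty$. For fixed $n$, $\mathbb Ef_n(y)\to L_n/(s_nV_n)$ as $y\to\infty$. The formula for $v_n$ now follows from Theorem 2.7(b).

*The case $q<1$.* By Lemma 8.1(b) and Fubini's theorem, the joint moments of the integrals $\int_0^x(f_n\wedge K)$ converge to those of $\int_0^x(\Xi^{-p}\wedge K)$. By Lemma 8.1(a), the truncation error tends to zero in $L^1$ as $K\to\infty$, uniformly in $n$. Hence
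$$T_n(0,L_nx)/s_n\Rightarrow\int_0^x\Xi(y)^{-p}dy$$
in finite-dimensional laws, and the means on the left are bounded independently of $\delta$.

By (6.2) and (6.11), w.h.p.
$$t^+\Big(0,\frac{L_nx}{1+\delta}\Big)\le\tau_n(L_nx)\le t^-\Big(0,\frac{L_nx}{1-\delta}\Big).$$
Since $s_n\asymp L_n^{1-q}\to\infty$, the contribution of $[0,a_0]$ to these clocks is negligible. Use (6.10) and let $\delta\to0$. Then $\tau_n(L_nx)/s_n$ has the same limit as $T_n(0,L_nx)/s_n$.

This limit is continuous and strictly increasing in $x$. It is unbounded because $\{\Xi(x)\}$ is tight. All the functions involved are monotone, so their inverses converge locally uniformly in law.

*The case $q>1$.* Now $s_n\to0$ and $v_n/L_n\to\infty$. Fix $s>0$ and put $b_n=sv_n$. By Lemma 8.1(c), the variance of the average of $f_n\wedge K$ over $[1,b_n/L_n]$ tends to zero. By Lemma 8.1(a), the average of $f_n$ itself converges in $L^1$ to $\mathbb E\,\Xi_\infty^{-p}$. With the formula for $v_n$ and Lemma 8.1(a) again, we obtain
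$$T_n(L_n,b_n)\to s\ \text{ in }L^1,\qquad\mathbb ET_n(a,L_n)\le Ca^{1-q},\qquad\mathbb ET_n(0,b_n)\le C.$$
Here $C$ does not depend on $\delta$ or $a$. So (6.10) gives, for $a\ge a_0$,
$$\limsup_n\mathbb E\,|t^\pm(a,b_n)-s|\le C(\delta+a^{1-q}). \tag{8.1}$$

For fixed $r$ we have $\tau_n(r)\le T^*$ w.h.p. By (6.3) and (6.11), w.h.p.
$$\tau_n((1-\delta)b_n)\le T^*+\frac{\lambda_-a}{W(r-a)}+t^-(a,b_n).$$
Let $n$, $r$ and $a$ tend to infinity in that order, and then let $\delta\to0$. As $s$ is arbitrary, (8.1) gives $\tau_n(sv_n)\le T^*+s+o_{\mathbb P}(1)$.

For the lower bound, restart the flock at a time $t_0<T^*$. By Theorem 2.2, its configuration then satisfies the hypothesis of Section 6 w.h.p., for some $A$ depending on $t_0$. By the Markov property, (6.2) and (6.11), w.h.p.
$$\tau_n((1+\delta)b_n)\ge t_0+t^+(a,b_n),$$
where $t^+$ refers to the restarted system. Apply (8.1) to that system, and let $a\to\infty$, $\delta\to0$ and $t_0\uparrow T^*$ in that order.

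Thus $\tau_n(sv_n)\to T^*+s$ in probability for every $s>0$, which proves (c). ∎

## 9 Proof of Theorem 2.9

Let $\xi$ be the Markov process that drifts left at unit speed and makes jumps of law $\theta$ at rate $e^{-\beta\xi}$. Between jumps, $e^{-\beta\xi}$ grows at $\beta$ times the jump rate. The positions $\hat\xi_k$ just before successive jumps therefore satisfy
$$e^{-\beta\hat\xi_{k+1}}=e^{-\beta Z_k}e^{-\beta\hat\xi_k}+\beta e_k.$$
This recursion is stationary when $e^{-\beta\hat\xi_0}$ has the law of $\beta I$.

In that case $\hat\xi_1$ and $\hat\xi_0$ have the same law, and both are at most $\hat\xi_0+Z_0$. The expected occupation density of $\xi$ at $y$ between two jumps is therefore
$$\mathbb P(\hat\xi_1<y\le\hat\xi_0+Z_0)=\mathbb P(\hat\xi_0<y\le\hat\xi_0+Z_0)=\mathbb E\big[\bar\theta(y-\hat\xi_0);\hat\xi_0<y\big]\quad\text{for a.e. }y.$$
Its total mass is $\varsigma$. By the cycle formula, the law of $\hat\xi_0+O^*$ is stationary for $\xi$. This is the law of $H-\beta^{-1}\log\beta$.

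Take $n$ independent stationary copies of $\xi$, with average $\bar\xi$, and run them in the clock $t=\int e^{-\beta\bar\xi(s)}ds$. Coordinate $i$ then jumps at rate $e^{-\beta(\xi_i-\bar\xi)}$. The common drift does not affect the differences $\xi_i-\bar\xi$, so these evolve as the centered flock.

A time change by a positive integrable function reweights a stationary law by that function. Here the weight $e^{-\beta\bar\xi}=\prod_ie^{-\beta\xi_i/n}$ factorizes, and it is integrable because $\mathbb EI<\infty$. This proves that $\pi_n$ is stationary.

Next,
$$\mathbb Ee^{-\beta H}=\mathbb EI\cdot\mathbb Ee^{-\beta O^*}=\frac1{1-\mathbb Ee^{-\beta Z}}\cdot\frac{1-\mathbb Ee^{-\beta Z}}{\beta\varsigma}=\frac1{\beta\varsigma}.$$
By Birkhoff's theorem and Lemma 7.1,
$$v_n=\varsigma\int e^{-\beta y_1}\,\pi_n(d\mathbf y)=\frac{\varsigma\,\mathbb Ee^{-\beta H}}{(\mathbb Ee^{-\beta H/n})^n}=\beta^{-1}\big(\mathbb Ee^{-\beta H/n}\big)^{-n}.$$

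In case (a), $e^{-\beta Z}$ and $e^{-\beta O^*}$ are Beta$(a,1)$. So $I$ is Gamma$(a+1)$ and $e^{-\beta H}$ is Gamma$(a)$, which gives the formula for $v_n$. The variables $e^{-\beta H_i}$ are Gamma$(a+1/n)$, and integrating out $\bar H$ gives the density.

In case (b), $(\mathbb EI^{1/n})^n\to e^{\mathbb E\log I}\in(0,\infty)$. Karamata's theorem gives $1-\mathbb Ee^{-zO^*}\sim\frac{\Gamma(2-\alpha)}{\varsigma(\alpha-1)}z^{\alpha-1}$ as $z\downarrow0$. Taking $z=\beta/n$ completes the proof. ∎
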